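\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\def\HH{\mathcal{H}}
\def\DD{\mathcal{D}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform asymptotics of the Kawazumi-Zhang invariant]{Uniform asymptotics of the Kawazumi-Zhang invariant for degenerating Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. de Jong found the asymptotics of the Kawazumi-Zhang invariant, including the constant term, for a fixed family of Riemann surfaces acquiring one node. We prove a formula valid for all stable curves of all genera $h$ and all plumbing parameters $|t_e|\le\rho<1$. Its error is at most $h\sum|t_e|$ times a constant depending on $\rho$ alone, and this order is optimal. For maximal degenerations the main term is Zhang's graph invariant plus an explicit multiple of $\zeta(3)$. We also show that the invariant of any hyperbolic surface differs from that of its graph of short geodesics by $O(h^2)$, which is again optimal.
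\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemann surface of genus $h\ge1$. Choose holomorphic differentials $\omega_1,\dots,\omega_h$ with $i\int\omega_m\wedge\bar\omega_n=\delta_{mn}$. Put $\mu=\frac ih\sum\omega_m\wedge\bar\omega_m$ and $\Delta=\partial\bar\partial/\pi i$. The invariant of N. Kawazumi \cite{kaw} and S. Zhang \cite{zh}, in Zhang's normalization, is
\begin{equation}\label{defphi}
\varphi(M)=2\sum_{m,n}\int_MF_{mn}\,\overline{\sigma_{mn}},\qquad
\Delta F_{mn}=\sigma_{mn}=i\,\omega_m\wedge\bar\omega_n-\delta_{mn}\mu .
\end{equation}

Let $X$ be a stable curve. At the two branches $p_e^\pm$ of each node $e$ choose centered charts $z_e^\pm$, mapping pairwise disjoint open sets $U_e^\pm$ of the normalization onto the unit disk. For $0<|t_e|<1$, removing the sets $|z_e^\pm|\le|t_e|$ and gluing by $z_e^+z_e^-=t_e$ gives a surface $M_t$. Write $\ell_e=-\log|t_e|$. On a component of positive genus let $g$ be the canonical Green's function, so that $\Delta g(\cdot,p)=\mu-\delta_p$ and $\int g(\cdot,p)\mu=0$. Where it is defined we put $\tau_e=d_e^+d_e^-t_e$, with $\log d_e^\pm$ the limit of $g(\cdot,p_e^\pm)-\log|z_e^\pm|$ at $p_e^\pm$.

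For a fixed $X$ with one node, de Jong \cite[Theorem A]{dj} determined $\varphi(M_t)$ up to $o(1)$. At a non-separating node, E. D'Hoker, M. Green and B. Pioline \cite[Theorem 2]{dgp} found one further term, after which the error is exponentially small in $\ell_e$. In genus two there is a complete expansion by Pioline \cite{pi}. For one-parameter families with an arbitrary stable limit, R. Wilms \cite{wi1} and de Jong and F. Shokrieh \cite[Theorem 7.1]{djs} showed that the divergent term is Zhang's invariant $\varphi(\Gamma)$ of the metrized dual graph. These results do not say how the error depends on the limit curve or on the genus. Our main result gives an error bound of optimal order which is independent of the curve and of the charts.

\begin{thmA}
For every stable curve $X$ of genus $h$ with charts as above there is a rational function $\Phi_X$ of the $\ell_e$, depending on the charts only through their first derivatives at the nodes, such that
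\[
|\varphi(M_t)-\Phi_X(\ell)|\le c(\rho)\,h\sum_e|t_e|
\qquad\text{whenever all }0<|t_e|\le\rho<1 .
\]
The constant $c(\rho)$ depends only on $\rho$. Conversely, for all $h\ge2$ and $1\le k\le h/2$ there are examples with $k$ nodes and arbitrarily small $t$ in which the left hand side exceeds an absolute positive constant times $h\sum|t_e|$.
\end{thmA}

Thus the components of $X$ may themselves degenerate, the number of nodes may grow, and the $t_e$ may have unrelated sizes. Since $\varphi(M)/h$ has a positive absolute lower bound for $h\ge2$ \cite[Theorem 1.1]{wi2}, the relative error is $O(\sum|t_e|)$ uniformly in the genus.

The function $\Phi_X$ is obtained by reading (\ref{defphi}) on $X$ with a regularized integral. We evaluate it in three cases.

\begin{thmB}
\textup{(i)} If $X$ consists of surfaces $M_1,M_2$ of genera $h_1,h_2\ge1$ joined at one node, then
\[
\Phi_X=\varphi(M_1)+\varphi(M_2)-\frac{2h_1h_2}{h}\log|\tau| .
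\]
\textup{(ii)} If $X$ is a surface $M$ of genus $h\ge1$ with two points $a,b$ identified, then
\[
\Phi_X=\varphi(M)-\frac{h\log|\tau|}{6(h+1)}-\frac{5h\,g(a,b)}{3(h+1)}
+\frac1L\Big(\frac{2h(2h+3)}{h+1}I-6I'\Big).
\]
Here $L=2g(a,b)-\log|\tau|$, $I=\int f^2\mu$ and $I'=\sum_{m,n}|\int f\omega_m\wedge\bar\omega_n|^2$, with $f=g(\cdot,a)-g(\cdot,b)$.

\textup{(iii)} Let every component of $X$ be a projective line with nodes at $0,1,\infty$, and plumb with the coordinates $z$, $1-z$, $1/z$. Let $\Gamma$ be the dual graph with lengths $\ell_e$, and $(\xi_m)$ an orthonormal basis of $H_1(\Gamma,\rr)$ for the form $\sum\ell_e\xi(e)^2$. Then
\[
\Phi_X=\varphi(\Gamma)+\frac{2h+1}{h}\,\zeta(3)\sum_vW_v,\qquad
W_v=\sum_{m<n}\big(\xi_m(e)\xi_n(e')-\xi_n(e)\xi_m(e')\big)^2,
\]
where $e,e'$ are two of the three half-edges at the vertex $v$.
\end{thmB}

Parts (i) and (ii) recover the main terms of \cite{dj} and \cite{dgp}, which now come with a uniform error. In (iii), doubling the coordinates shows that Theorem A applies for $|t_e|\le\rho/4$. For $h=2$, part (iii) gives the $\zeta(3)$-term discovered in \cite{pi}.

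Our last result needs no plumbing data. Give $M$, of genus $h\ge2$, its hyperbolic metric. Let $\Gamma_M$ be the dual graph of its simple closed geodesics of length $L_e<1$, with edge lengths $2\pi^2/L_e$ and with vertices weighted by the genera of the complementary pieces.

\begin{thmC}
There is an absolute constant $c$ such that
\[
|\varphi(M)-\varphi(\Gamma_M)|\le c\,h^2
\]
for all $M$. The order $h^2$ is optimal. If $M$ has a pants decomposition by geodesics of length at most $\varepsilon<1$, then also $|\varphi(M)/\varphi(\Gamma_M)-1|\le c\,\varepsilon$.
\end{thmC}

In particular $\varphi(M)=O(h^2)$ when the systole is bounded below. The previous bound was $O(h^5)$, due to J. Yu, X. Yuan and S. Zhou \cite[Theorem 1.13]{yyz}; see \cite[Section 1.3]{jkss}.

Section \ref{prelim} contains estimates for potentials that hold on every compact surface. We construct $\Phi_X$ in Section \ref{main} and prove the bound of Theorem A in Section \ref{error}. The bounds of Theorem C are proved in Section \ref{short}. Section \ref{examples} contains the proof of Theorem B and the examples showing optimality.

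\section{Preliminaries}\label{prelim}

On real $1$-forms put $\la\alpha,\beta\ra=\int\alpha\wedge*\beta$, with norm $\|\cdot\|$, and extend the pairing bilinearly. Let $\HH$ be the space of real harmonic forms and $H$ the orthogonal projection onto it. We write the Hodge decomposition as
\[
\lambda=H\lambda+du_\lambda+*du_{-*\lambda},\qquad\textstyle\int u_\lambda\,\mu=0 .
\]
Let $\DD$ be the Hilbert space of real functions modulo constants with squared norm $\|df\|^2/2\pi$, and $(f_n)$ an orthonormal basis. Then $\sum_n\la df_n,\lambda\ra f_n=2\pi u_\lambda$.

We identify a skew form $S$ on $\HH$ with the operator defined by $S(\alpha,\beta)=\int S\alpha\wedge\beta$. Let $S^0$ be its traceless part and $|S|$ its Hilbert-Schmidt norm. Put $q(S)=\tr((S^0)^2)$, so that $|q(S)|\le|S|^2$. The form $T_f(\alpha,\beta)=\int f\alpha\wedge\beta$ corresponds to the symmetric operator $\alpha\mapsto H(f\alpha)$, which commutes with $*$. We have $T_f^0=T_{f-\int f\mu}$ and $q(T_f)=2\sum|\int f\sigma_{mn}|^2$. Hence
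\begin{equation}\label{trace}
\varphi(M)=\sum_nq(T_{f_n}).
\end{equation}
By the antisymmetrization of a bilinear form $R$ we mean $R(\alpha,\beta)-R(\beta,\alpha)$. If $S$ is the antisymmetrization of $\la\alpha,\lambda\ra L(\beta)$, with $L$ linear, then
\begin{equation}\label{rankone}
\tr(T_f^0S)=2L(*T_f^0H\lambda).
\end{equation}

Fix $0<\eta\le1$. In Sections \ref{prelim}--\ref{error} the constants implied by $\ll$ and $O$ depend only on $\eta$, and $a\ll b$ is a bound for $|a|$. A \emph{band} is a conformally embedded annulus $A=\{|s|<3\eta\}$ with coordinate $\zeta=s+i\theta$, $\theta\in\rr/2\pi\zz$, and metric $|d\zeta|$. We write $A^r=\{|s|\le r\eta\}$.

\begin{lem}\label{dipole}
If $\lambda$ is supported in $A^{5/2}$ and $|\lambda|\le1$, then $u_\lambda\ll1$ on all of $M$.
\end{lem}
\begin{proof}
We have $\|du_\lambda\|\le\|\lambda\|\ll1$. Convolve $\lambda$ with the gradient of a fundamental solution on the infinite cylinder. This gives a bounded function of bounded energy on $A$ with the same Laplacian as $u_\lambda$. The difference is harmonic of bounded energy, so $u_\lambda$ has bounded oscillation on $A^{11/4}$. On the rest of $M$ the maximum principle applies.
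\end{proof}

Now fix a family of disjoint bands. For $\lambda$ supported in the union of the $A^1$ put $\|\lambda\|_*=\sum_A\sup_A|\lambda|$, so that $u_\lambda\ll\|\lambda\|_*$. Call a smooth function $G$ \emph{tame} if $\int|\Delta G|\ll1$ and the density of $\Delta G$ is $O(1)$ on each $A^{5/2}$. Part (a) below is a form of Wente's inequality; that its constant is independent of the surface is due to P. Topping \cite{to}, whose level set argument we use.

\begin{prop}\label{three}
Let $G$ be tame. Then
\[
\textup{(a)}\ \int a\,dG\wedge db\ll\|da\|\,\|db\|,\qquad
\textup{(b)}\ \int u_\lambda\,dG\wedge H\lambda'\ll\|\lambda\|_*\|\lambda'\|_* .
\]
\end{prop}
\begin{proof}
(a) We may take $a,b$ smooth. For a regular value $y$, Stokes' theorem gives $\int_{G=y}|dG|\ll1$. Subtracting a constant from $a$ on each component of the level curve, we also get
\[
\Big|\int_{G>y}da\wedge db\Big|\le\int_{G=y}|da|\int_{G=y}|db|
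\ll\Big(\int_{G=y}\frac{|da|^2}{|dG|}\Big)^{1/2}\Big(\int_{G=y}\frac{|db|^2}{|dG|}\Big)^{1/2}.
\]
Integrate over $y$, and use the coarea formula and $\int a\,dG\wedge db=-\int G\,da\wedge db$.

(b) For any $\kappa$ as in Lemma \ref{dipole} we have $\la dG,\kappa\ra=2\pi\int u_\kappa\Delta G\ll1$. So $\int_{A^{5/2}}|dG|\ll1$, and interior estimates give $dG\ll1$ on every $A^2$.

We may assume that $\lambda,\lambda'$ are bounded by $1$ and supported in single bands $A,B$. Let $G_A,G_B$ be values of $G$ on $A^1,B^1$. Put $u=u_\lambda$ and $v=u_{-*\lambda'}$, and insert $H\lambda'=\lambda'-du_{\lambda'}-*dv$. The first term contributes $O(1)$, and so does the second by (a). It remains to bound $\la u\,dG,dv\ra$. We have
\[
2\la u\,dG,dv\ra=\la dG,d(uv)\ra+\la d(uG),dv\ra-\la d(vG),du\ra .
\]
The first term equals $2\pi\int uv\,\Delta G\ll1$. In the other two we may replace the second arguments by $-*\lambda'$ and $\lambda$. This gives
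\[
2\la u\,dG,dv\ra=(G_B-G_A)\la\lambda,dv\ra+O(1).
\]
So it suffices to prove $dv\ll1/r$ on $A^1$ when $r=|G_A-G_B|$ is large. After a change of sign, $G_A>G_B$.

Choose a smooth convex $\psi\ge0$ with $0\le\psi'\le1$ such that $w=\psi(G)$ vanishes on $B^2$ and is at least $r/2$ on $A^2$. The term of $\Delta w$ involving $\psi''$ has constant sign, and $\int\Delta w=0$. Hence $\int|\Delta w|\le2\int|\Delta G|\ll1$.

Let $x\in A^1$, and let $[a,b]$ be the range of $v$ on the disk of radius $\eta/2$ about $x$. Define $\Psi$ by $\Psi''=1_{[a,b]}$ and $\Psi(a)=\Psi'(a)=0$. Since $v\ll1$, we have $\Psi(v)\ll b-a$. Since $v$ is harmonic off $B^1$,
\[
\int w\,1_{[a,b]}(v)\,|dv|^2=-2\pi\int\Psi(v)\,\Delta w\ll b-a .
\]
By the maximum principle $v$ takes every value in $[a,b]$ on each circle about $x$ of radius between $\eta/2$ and $\eta$. So the left hand side is $\gg r(b-a)^2$. It follows that $dv(x)\ll b-a\ll1/r$.
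\end{proof}

\section{The main term}\label{main}

Put $\zeta=s+i\theta=-\log z_e^+$ on $U_e^+$ and $\zeta=\log(z_e^-/t_e)$ on $U_e^-$. The punctured disks become the half-cylinders $s>0$ and $s<\ell_e$. Call a form on the smooth part of $X$ \emph{admissible} if for each $e$ there is a form $P_e$ in $ds,d\theta$, with coefficients polynomial in $s$, which it approaches at \emph{both} punctures $p_e^\pm$, exponentially fast in $|s|$ and with all derivatives. The admissible holomorphic $1$-forms are the sections of the dualizing sheaf $\omega_X$. For an admissible $2$-form define
\[
\int_X\sigma=\lim_{R\to\infty}\Big(\int_{X\setminus\bigcup\{|z_e^\pm|<e^{-R}\}}\sigma+\sum_e\int_{s=R}^{\ell_e-R}\oint P_e\Big).
\]
Stokes' theorem holds for this integral. If a chart $z$ is replaced by $cz(1+O(z))$ and $t_e$ by $ct_e$, then $\zeta$ changes by a constant and a decaying term. So admissibility and $\int_X$ do not change.

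Take $\eta=\min(1,\frac1{12}\log\rho^{-1})$. Multiply the charts by $e^{3\eta}$ and the $t_e$ by $e^{6\eta}$, shrinking the $U_e^\pm$ accordingly. This does not change $M=M_t$, and now $\ell_e\ge6\eta$. The curves $M$ and $X$ have a common part $\Sigma$. Its complement consists of the cylinders $C_e=\{0<s<\ell_e\}$ in $M$, and of the necks $X_e=U_e^+\cup U_e^-$ in $X$. The boundary circles of the $C_e$ are the cores of disjoint bands in $M$; this is our family of bands. We put $|t|_1=\sum|t_e|$, and note that $|t|_1\le3h$ by stability.

Write $\DD=\DD_0\oplus\DD_1$, where the functions in $\DD_0$ vanish on $\Sigma$ and those in $\DD_1$ are harmonic on the $C_e$. On $C_e$, a function $f\in\DD_1$ has the form $a+bs+w$, where $w$ has mean zero on circles. Let $w^\pm$ be the harmonic functions on the disks $U_e^\pm$ with the same boundary values as $w$. Define $f^X$ to be $f$ on $\Sigma$ and $a+bs+w^\pm$ on $U_e^\pm$. In the other direction, an admissible harmonic $1$-form $\alpha$ equals $a\,ds+b\,d\theta+dw^\pm$ on $U_e^\pm$. We let $\iota\alpha$ be the closed form on $M$ equal to $\alpha$ on $\Sigma$ and to $a\,ds+b\,d\theta+dw$ on $C_e$.

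\begin{lem}\label{inner}
On closed $L^2$-forms on $M$ there is an inner product
\[
\la\alpha,\beta\ra'=\la\alpha,\beta\ra+\sum_\nu\epsilon_\nu\la\alpha,\lambda_\nu\ra\la\beta,\lambda_\nu\ra ,
\]
comparable to $\la\,,\ra$ up to factors depending only on $\eta$, with the following properties. On the forms $df$ with $f\in\DD_1$, and $\iota\alpha$, it is the pairing $\int_X\cdot\wedge*\,\cdot$ of the corresponding forms $df^X$ and $\alpha$. Each $\lambda_\nu$ is supported in two bands and orthogonal to $d\DD_0$, and
\[
\|\lambda_\nu\|_*\le1,\qquad\sum_\nu\la\alpha,\lambda_\nu\ra^2\le\|\alpha\|^2\ \ (d\alpha=0),\qquad
\epsilon_\nu\ll1,\qquad\sum_\nu|\epsilon_\nu|\ll|t|_1 .
\]
\end{lem}
\begin{proof}
Let $w_\nu$ run through the real and imaginary parts of $\cosh(k(s-\ell_e/2))e^{ik\theta}$ and $\sinh(k(s-\ell_e/2))e^{ik\theta}$, for all $e$ and $k\ge1$, scaled to have energy one on $C_e$. These functions are orthogonal for the energy on $C_e$, and also for the energy of the extensions $w^\pm_\nu$. The latter energy is $r_\nu=\coth(k\ell_e/2)$ or $\tanh(k\ell_e/2)$. So the required inner product is obtained with $\lambda_\nu=1_{C_e}dw_\nu$ and $\epsilon_\nu=r_\nu-1\ll|t_e|^k$.

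Write $dw_\nu=*d\tilde w_\nu$ with $\tilde w_\nu$ of mean zero. Let $\chi(s)$ be $1$ at the ends of $C_e$ and $0$ at distance at least $\eta$ from them. Replacing $\lambda_\nu$ by $1_{C_e}*d(\chi\tilde w_\nu)$ does not change its pairing with closed forms, and gives $\|\lambda_\nu\|_*\ll\sqrt k$. Divide $\lambda_\nu$ by a large multiple of $\sqrt k$ and compensate in $\epsilon_\nu$.
\end{proof}

\begin{prop}\label{model}
The hermitian form $i\int_X\omega\wedge\bar\omega'$ on $H^0(X,\omega_X)$ is positive definite. If $\sigma$ is admissible and $\int_X\sigma=0$, then $\Delta F=\sigma$ has an admissible solution, unique up to a constant. Its energy is
\begin{equation}\label{split}
\mathcal E_X(\sigma):=\int_XF\bar\sigma=\sum_e\int_{X_e}F_0\,\bar\sigma+\sum_f\Big|\int_Xf^X\sigma\Big|^2 .
\end{equation}
Here $F_0$ is the admissible solution on the necks with zero boundary values, and $f$ runs through a basis of $\DD_1$ orthonormal for $\la d\cdot,d\cdot\ra'/2\pi$.
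\end{prop}
\begin{proof}
Positivity and uniqueness follow from Lemma \ref{inner} and Stokes' theorem. To find $F_0$, solve for $P_e$ by a polynomial in $s$, and for the two remainders by decaying functions. Then correct the boundary values by a function $a+bs+w^\pm$, and extend by zero to $\Sigma$. Let $F_1\in\DD_1\otimes\mathbb C$ satisfy $\la dF_1,df\ra'=2\pi\int_Xf^X\sigma$ for all $f\in\DD_1$. Then $F_0+F_1^X$ is a weak, hence smooth, solution, and (\ref{split}) follows.
\end{proof}

We now define
\[
\Phi_X(\ell)=2\sum_{m,n}\mathcal E_X(\sigma_{mn}),
\]
where the $\sigma_{mn}$ are formed as in (\ref{defphi}) from an orthonormal basis of $H^0(X,\omega_X)$.

This is a rational function of $\ell$. Indeed, the Gram matrix of a fixed basis is affine in $\ell$. For each product $i\omega\wedge\bar\omega'$ of basis elements fix a potential on the smooth part of $X$ which is asymptotically polynomial at each puncture. The admissible potentials differ from linear combinations of these by harmonic functions of logarithmic growth. Such functions form a finite-dimensional space, and admissibility is a linear system on it with coefficients rational in $\ell$.

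\section{The error term}\label{error}

For $\alpha\in\HH$ let $J\alpha$ be the form in the class of $\alpha$ that is $\la\,,\ra'$-orthogonal to exact forms. Then $\|J\alpha\|\ll\|\alpha\|$. By Lemma \ref{inner} and a dimension count, $J\alpha=\iota\alpha^X$ for a unique admissible harmonic form $\alpha^X$. We identify $\alpha$ with $\alpha^X$. By Stokes' theorem this preserves the intersection pairing.

Put $u_\nu=u_{\lambda_\nu}$. Define $u'_\nu$ by $\int u'_\nu\mu=0$ and $\la du'_\nu,df\ra'=\la\lambda_\nu,df\ra$ for all $f$. Then
\begin{equation}\label{resolvent}
J\alpha=\alpha-\sum_\nu\epsilon_\nu\la\alpha,\lambda_\nu\ra\,du'_\nu,\qquad
u'_\nu=u_\nu-\sum_{\nu'}\la du'_\nu,\lambda_{\nu'}\ra\,\epsilon_{\nu'}u_{\nu'} .
\end{equation}
By Lemma \ref{inner} we have $\|du'_\nu\|\ll1$, and the matrix $\la du'_\nu,\lambda_{\nu'}\ra$ has operator norm $O(1)$. So $u'_\nu=u_\kappa$ for some $\kappa$ with $\|\kappa\|_*\ll\sqrt h$. Moreover
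\begin{equation}\label{transfer}
\sum_\nu|\epsilon_\nu|\,|L(u'_\nu)|^2\ll\sum_\nu|\epsilon_\nu|\,|L(u_\nu)|^2
\end{equation}
whenever $L$ is a bounded functional on $\DD$ or a point evaluation. In particular $\sum|\epsilon_\nu|\,u'^2_\nu\ll|t|_1$ everywhere.

We first measure the effect of replacing $\alpha$ by $J\alpha$ in (\ref{trace}).

\begin{prop}\label{forms}
Put $D_f(\alpha,\beta)=\int f\,(J\alpha\wedge J\beta-\alpha\wedge\beta)$. Then
\[
\sum_n|D_{f_n}|^2\ll h|t|_1,\qquad\sum_n\tr(T^0_{f_n}D_{f_n})\ll h|t|_1 .
\]
\end{prop}
\begin{proof}
Put $\tilde J=(1+J)/2$ and $L_{\nu,f}(\beta)=\int u'_\nu\,df\wedge\tilde J\beta$. By (\ref{resolvent}) and Stokes' theorem, $D_f$ is the antisymmetrization of $\sum\epsilon_\nu\la\alpha,\lambda_\nu\ra L_{\nu,f}(\beta)$. Let $(\alpha_a)$ be an orthonormal basis of $\HH$. By Bessel's inequality,
\[
y_\nu^2:=\sum_{n,a}L_{\nu,f_n}(\alpha_a)^2\le2\pi\sum_a\|u'_\nu\tilde J\alpha_a\|^2,
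\qquad\text{so}\qquad\sum_\nu|\epsilon_\nu|y_\nu^2\ll h|t|_1 .
\]
As $\sum_n|D_{f_n}|^2\le4\sum\epsilon_\nu^2y_\nu^2$, the first bound follows.

By (\ref{rankone}) the second sum equals $2\sum_\nu\epsilon_\nu\sum_nL_{\nu,f_n}(*T^0_{f_n}H\lambda_\nu)$. Let $\lambda$ be the part of $\lambda_\nu$ in one of its two bands $A$, and $m$ a smooth probability measure of bounded density on $A^1$. Since $H$ kills exact and coexact forms, the Hodge decomposition of $\lambda$ gives
\begin{gather*}
T_f^0H\lambda=\Big(\int f\,(m-\mu)\Big)H\lambda+B(f),\\
B(f)=H\Big(\big(f-\textstyle\int fm\big)\lambda+u_\lambda\,df+u_{-*\lambda}*df\Big).
\end{gather*}
By Poincar\'e's inequality and Lemma \ref{dipole}, $B$ has norm $O(1)$. Its rank is at most $2h$, so $\sum\|B(f_n)\|^2\ll h$. The terms with $B$ therefore contribute $\ll\sqrt h\sum|\epsilon_\nu|y_\nu\ll h|t|_1$.

Summing the other term over $n$ gives $\int u'_\nu\,dG\wedge\tilde JH(*\lambda)$, where $\Delta G=m-\mu$. By the mean value inequality $\mu$ has bounded density on each $A^{5/2}$, so $G$ is tame. Also $\tilde JH(*\lambda)=H(*\lambda)+db$ with $\|db\|\ll1$. By Proposition \ref{three} the integral is $O(\sqrt h)$, which suffices.
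\end{proof}

Next we study one node, writing $C=C_e$, $\ell=\ell_e$ and $t=|t_e|$. Let $\phi_0=d\zeta$. For $k\ge1$ let $\phi_k=e^{-k\zeta}d\zeta$ on $U_e^+$ and $\phi_{-k}=e^{k(\zeta-\ell)}d\zeta$ on $U_e^-$, each being zero on the other disk. On $X_e$ we expand $(\alpha^X)^{1,0}=\sum_{k\in\zz}c_k(\alpha)\phi_k$. Write $c_k(\alpha)=\la\alpha,\beta_k\ra$ with $\beta_k\in\HH\otimes\mathbb C$, and put $\delta_k=e^{-\eta|k|/2}$. The factor $1/\ell$ in the next lemma is what keeps logarithms out of Theorem A.

\begin{lem}\label{coeff}
We have $\|\beta_k\|\ll\delta_k$. If $u=1$, or $u=u_\lambda$ with $\|\lambda\|_*\le1$, then
\[
\int u\,\beta_k\wedge\bar\beta_0\ll\sqrt h\,\delta_k/\ell .
\]
\end{lem}
\begin{proof}
By (\ref{resolvent}), a functional $\alpha\mapsto\la J\alpha,\kappa\ra$ is represented by $H\kappa'$, where
\[
\kappa'=\kappa-\sum\epsilon_\nu\la du'_\nu,\kappa\ra\lambda_\nu .
\]
Cauchy's formula on $-\eta\le s\le-\eta/2$, or on its counterpart at the other end, writes $c_k$ in this form with $\|\kappa\|_*\ll\delta_k$. This gives the first bound. Since $\sum|\la du_\nu,\kappa\ra|^2\le\|\kappa\|^2$, it also gives, by (\ref{transfer}), that $\beta_k=H\kappa_k$ with $\|\kappa_k\|_*\ll\sqrt h\,\delta_k$.

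For $4\pi\ell c_0$ we may instead take $\kappa=1_Cd\bar\zeta$. Then $\la du_\nu,\kappa\ra\ll1$ by Lemma \ref{dipole}, so (\ref{transfer}) shows that $\|4\pi\ell\beta_0-H(1_Cd\bar\zeta)\|\ll\sqrt h$. Let $\chi(s)$ be a smooth cutoff supported in $C$ and equal to $1$ on $[\eta,\ell-\eta]$. Then $\|(1_C-\chi)ds\|\ll1$, and $H(\chi\,ds)=\chi\,ds-dG$ with $G$ tame. As $d\theta=*ds$, it now suffices to show that
\[
\int u\,H\kappa\wedge(\chi\,ds-dG)\ll\|\kappa\|_*
\]
for $\kappa=\kappa_k$ and $\kappa=*\kappa_k$.

The term with $dG$ vanishes for $u=1$, and otherwise is bounded by Proposition \ref{three}(b). For the other term write $H\kappa=a\,ds+b\,d\theta+dw$ on $C$, with $w$ of mean zero on circles. By Fourier expansion, $dw\ll\|\kappa\|e^{-\min(s,\ell-s)}$. Moreover $2\pi\ell a=\la\kappa-du_\kappa,1_Cds\ra\ll\|\kappa\|_*$, and applying $*$ gives the same for $b$. Hence $\int_C|H\kappa|\ll\|\kappa\|_*$.
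\end{proof}

Put $\sigma^{jk}=i\phi_j\wedge\bar\phi_k$ on $X_e$ and $\tilde\sigma^{jk}=i\,\iota\phi_j\wedge\overline{\iota\phi_k}$ on $C$. Define
\[
\gamma_{jk}(f)=\int_{X_e}f^X\sigma^{jk}-\int_Cf\tilde\sigma^{jk}\qquad(f\in\DD_1),
\]
and $\gamma_{jk}=0$ on $\DD_0$. Let $d_{jk,j'k'}=\int_{X_e}F_0\overline{\sigma^{j'k'}}-\int_C\tilde F_0\overline{\tilde\sigma^{j'k'}}$, where $F_0,\tilde F_0$ are the potentials of $\sigma^{jk},\tilde\sigma^{jk}$ with zero boundary values. Call $(j,k)\ne(0,0)$ \emph{positive} if $j,k\ge0$, \emph{negative} if $j,k\le0$, and \emph{mixed} otherwise. Call it \emph{resonant} if $|j|+|k|=1$.

\begin{lem}\label{neck}
\textup{(a)} We have $\gamma_{jk}(f)=\la df,\lambda^{jk}\ra$ with $\lambda^{jk}$ supported in $C$ and $\|\lambda^{jk}\|\ll\ell t$. If $(j,k)$ is resonant then $\|\lambda^{jk}\|_*\ll\ell t$. Otherwise $u_{\lambda^{jk}}\ll t$.

\textup{(b)} We have $d_{jk,j'k'}=0$ unless $k-j=k'-j'$. If one pair is positive, the other is negative, and $r$ of them are resonant, then $d_{jk,j'k'}\ll\ell^rt$. In all other cases $d_{jk,j'k'}\ll t$.

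\textup{(c)} The form $\iota\phi_j\wedge\iota\phi_k$ is $O(t)$ on $C$ and has integral zero.
\end{lem}
\begin{proof}
Read the formulas for the $\phi_k$ on $C$. Comparing boundary values gives $\iota\phi_0=\phi_0$ and
\[
\iota\phi_k=(\phi_k+t^{|k|}\bar\phi_{-k})/(1-t^{2|k|})\qquad(k\ne0).
\]
This proves (c). It also shows that $\tilde\sigma^{jk}=2(p(s)+O(t^2))e^{i(k-j)\theta}ds\wedge d\theta$. Here, with $m=|j|+|k|$, the profile $p$ is $e^{-ms}$ for positive pairs, $e^{-m(\ell-s)}$ for negative pairs, and $1$ for $(0,0)$. In these cases $\sigma^{jk}$ has the same profile on its own disk or disks. For mixed pairs $p\le t$ and $\sigma^{jk}=0$. We call a term \emph{negligible} if it is $O(t^2\ell^N)$ with $N$ absolute. The $O(t^2)$ above only produces such terms. Put $n=|k-j|$.

(a) If $n=0$, the two sources have the same mass and $m$ is even. So $\gamma_{jk}(f)$ is a negligible multiple of the slope of the circle mean of $f$, and $\lambda^{jk}$ is a negligible multiple of $1_Cds$. Cover $C$ by $O(\ell)$ bands and apply Lemma \ref{dipole}.

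If $n\ne0$, then $\gamma_{jk}(f)$ is a combination of the integrals $\oint fe^{i(k-j)\theta}d\theta$ over the two ends. Each of these equals $\la df,\lambda\ra$ with $\lambda$ supported in $C$ and $\|\lambda\|_*\ll1$. By symmetry we only bound the coefficient at $s=0$. There the harmonic extensions have profile $e^{-ns}$ on $U_e^+$, and profile $\sinh n(\ell-s)/\sinh n\ell\le e^{-ns}$ on $C$. These differ by at most $te^{-(\ell-s)}$ on $C$. So the coefficient is negligible for positive pairs and $O(t)$ for mixed pairs. For negative pairs it is $O(\int_0^\ell e^{-s}e^{-m(\ell-s)}ds)$ up to a negligible term. This is $O(t)$ if $m\ge2$ and $O(\ell t)$ if $m=1$.

(b) Different frequencies are orthogonal. If $n=0$, each source and potential on $X_e$ is a polynomial of degree at most two plus terms $O(e^{-2s})$ or $O(e^{-2(\ell-s)})$. Passing to $C$ changes the boundary values and the integrals negligibly.

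If $n\ne0$, the Dirichlet Green's kernels of $n^2-\partial_s^2$ on $[0,\ell]$ and on $[0,\infty)$ are at most $e^{-|s-s'|}$. On $[0,\ell]^2$ they differ by at most $e^{s+s'-2\ell}$. So two positive pairs give a negligible difference, and likewise two negative pairs. A mixed pair gives $O(t)$. A positive and a negative pair give zero on $X_e$. On $C$, using $e^{-|s-s'|}\le e^{s-s'}$, they give a negligible term plus
\[
O\Big(t\int_0^\ell e^{-(m-1)s}ds\int_0^\ell e^{-(m'-1)(\ell-s')}ds'\Big)=O(\ell^rt).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bound in Theorem A]
Give $\HH$ the complex structure coming from $X$. For $f=f_0+f_1\in\DD_0\oplus\DD_1$ let $T^X_f$ be the real skew form of type $(1,1)$ with
\[
T_f^X(\omega,\bar\omega')=\int_Xf_1^X\,\omega\wedge\bar\omega'+\int_Mf_0\,\iota\omega\wedge\overline{\iota\omega'}
\qquad(\omega,\omega'\in H^0(X,\omega_X)).
\]
Then $T^X_f+N_f=T_f+D_f+Z_f$. Here $Z_f$ is the antisymmetrization of $-i\sum_{e,j,k}\gamma_{jk}(f)\,c_j\otimes\bar c_k$, and
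\[
N_f=2\,\mathrm{Re}\sum_{e,j,k}\Big(\int_{C_e}f\,\iota\phi_j\wedge\iota\phi_k\Big)c_j\otimes c_k .
\]
We pass from $\varphi(M)$ to $\Phi_X$ in three steps.

\emph{Step 1.} By Lemma \ref{neck}(a), (c) and Poincar\'e's inequality, the functionals of $f$ in $Z_f$ and $N_f$ have the form $\la df,\lambda\ra$, with $\lambda$ supported in $C_e$ and $\|\lambda\|^2\ll\ell_e^3|t_e|^2\ll|t_e|$. The cylinders are disjoint and $\|\beta_k\|\ll\delta_k$. Hence
\begin{equation}\label{ZN}
\sum_n\big(|Z_{f_n}|^2+|N_{f_n}|^2\big)\ll|t|_1 .
\end{equation}
By (\ref{rankone}),
\[
\sum_n\tr(T_{f_n}^0Z_{f_n})\ll\sum_{e,j,k}\Big|\int u_{\lambda^{jk}}\,\beta_j\wedge\bar\beta_k\Big|\ll\sqrt h\,|t|_1 ,
\]
where Lemma \ref{coeff} cancels the factor $\ell_e$ of the resonant pairs. The operator $T^X_f$ commutes with the complex structure and $N_f$ anticommutes with it. So $q(T_f^X+N_f)=q(T_f^X)+q(N_f)$, that is,
\[
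q(T_f^X)=q(T_f)+2\tr\big(T_f^0(D_f+Z_f)\big)+q(D_f+Z_f)-q(N_f).
\]
With (\ref{trace}) and Proposition \ref{forms} we obtain $\sum q(T^X_{f_n})=\varphi(M)+O(h|t|_1)$.

\emph{Step 2.} Let $(f'_n)$ be a basis of $\DD$ orthonormal for $\la d\cdot,d\cdot\ra'/2\pi$. For a real bounded functional $L$, the definition of $\la\,,\ra'$ gives the resolvent identity
\[
\sum L(f'_n)^2-\sum L(f_n)^2=-2\pi\sum\epsilon_\nu L(u'_\nu)L(u_\nu).
\]
Now $q(T_f^X)$ is a finite sum of squares of such functionals. Also $|T^X_{u_\nu}|^2\ll h$, by (\ref{ZN}) and because $T_{u_\nu}+D_{u_\nu}$ has operator norm $\ll\sup|u_\nu|\ll1$. So (\ref{transfer}) yields
\[
\sum q(T^X_{f'_n})-\sum q(T^X_{f_n})\ll\sum|\epsilon_\nu|\,q(T^X_{u_\nu})\ll h|t|_1 .
\]

\emph{Step 3.} By (\ref{split}),
\[
\Phi_X-\sum_nq(T^X_{f'_n})=2\sum_e\sum_{j,k,j',k'}d_{jk,j'k'}\Big(K_{jj'}K_{k'k}-\frac1hK_{jk}K_{k'j'}\Big),
\]
where $K_{jk}=\sum_mc_j(\omega_m)\overline{c_k(\omega_m)}$. Up to a factor of modulus one, $K_{jk}$ is the dual intersection pairing of $c_j$ and $\bar c_k$. Thus $|K_{jk}|=|\int\beta_j\wedge\bar\beta_k|$. By Lemma \ref{coeff}, $K_{jk}\ll\delta_j\delta_k$ and $K_{k0},K_{0k}\ll\sqrt h\,\delta_k/\ell_e$.

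In the cases of Lemma \ref{neck}(b) with $r=1$, exactly one of the four indices is zero. For $r=2$ the two pairs are $(0,1),(-1,0)$ or $(1,0),(0,-1)$, in either order, so every factor $K$ has a zero index. The powers of $\ell_e$ therefore cancel, and the sum is $O(h|t|_1)$. Adding the three estimates completes the proof.
\end{proof}

\section{Short geodesics}\label{short}

In this section all implied constants are absolute. Let $\Gamma$ be a metrized graph of total length $\ell$, with vertex genera $h_v$, genus $h=b_1(\Gamma)+\sum h_v$ and canonical divisor $K=\sum(2h_v-2+\mathrm{val}\,v)v$. Orient the edges. Let $Y$ be the orthogonal projection of $L^2(\Gamma)$, with inner product $(\,,)$, onto the space $\mathcal C$ of real cycles. Let $G$ be the Green's function of $\mu_\Gamma=\frac1h(Y(x,x)dx+\sum h_v\delta_v)$, and put $\gamma(x)=G(x,x)$. By \cite[Theorem 3.2]{zha} we have $\gamma''=\delta_K-(2h-2)\mu_\Gamma$. Zhang's invariant \cite{zh} is
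\begin{equation}\label{phigraph}
\varphi(\Gamma)=-\frac\ell4+\frac14\int\gamma\,\big((10h+2)\mu_\Gamma-\delta_K\big)
=(2h+1)\int\gamma\,\mu_\Gamma+\frac14\int(\gamma'^2-1).
\end{equation}

Let $V$ be the space of functions on $\Gamma$ with $\int f\mu_\Gamma=0$ and finite squared norm $(f',f')$. In this section $(f_n)$ is an orthonormal basis of $V$. Then $G=\sum f_n\otimes f_n$ and $\sum f'_n\otimes f'_n=1-Y$. For $y$ inside an edge, the function $u_y=\partial_yG(\cdot,y)$ has one-sided limits $(\gamma'(y)\pm1)/2$ at $y$. Elsewhere it is continuous with derivative $-Y(\cdot,y)$. Its values are averages of unit electric currents, so $|u_y|\le1$. Put $P_f\xi=Y(f\xi)$ for $\xi\in\mathcal C$.

\begin{lem}\label{graph}
We have $\varphi(\Gamma)=2\sum_n\big(\tr P_{f_n}^2+\sum_vh_vf_n(v)^2\big)$.
\end{lem}
\begin{proof}
The right hand side is $2\iint GY^2+2\sum h_v\gamma(v)$. Away from $y$ we have $Y(\cdot,y)^2=(u_y^2/2)''$. Green's formula on $\Gamma\setminus\{y\}$ gives
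\[
\int G(x,y)Y(x,y)^2dx=\frac12\int u_y^2\,\mu_\Gamma+\gamma(y)Y(y,y)+\frac{\gamma'(y)^2-1}8 .
\]
Integrate over $y$, use $\int u_y(x)^2dy=\gamma(x)$, and compare with (\ref{phigraph}).
\end{proof}

Suppose that $M$ is decomposed into at most $3h$ flat cylinders $C_e$, of circumference $2\pi$ and lengths $\ell_e\ge1$, and complementary components $\Sigma_v$. Let $\Gamma$ be the dual graph with these lengths. We call the decomposition \emph{bounded} if the cylinders stay embedded and disjoint when prolonged by $1$ at each end, and if their flat metric extends to a conformal metric, not necessarily continuous, with two properties. First, $\Sigma=\bigcup\Sigma_v$ has area $O(h)$. Second, every point is the center of a chart onto the unit disk in which the metric is uniformly comparable to the euclidean one.

In this situation take a maximal $r_0$-separated subset of $\Sigma$, with $r_0$ small and fixed. Divide $\Sigma$ into $O(h)$ cells, each inside the $r_0$-ball about one of these points. For $F\in\DD$ let $\bar F$ be, on a cell, the mean of $F$ over its ball, and on a cylinder, the circle mean of $F$. Poincar\'e's inequality gives $\int(F-\bar F)^2\ll\|dF\|^2$.

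Pull-back embeds $V$ isometrically in $\DD$, and $F\in V^\perp$ if and only if $\bar F'\in\mathcal C$. Let $(F_k)$ be an orthonormal basis of $V^\perp$, with $\bar F_k=0$ on a fixed cell $o$. Put $\Theta=\sum\bar F_k^2$; this function is convex on each edge. Let $R$ be the sum of the maxima of $\Theta$ on all cells and cylinders.

\begin{prop}\label{compare}
For a bounded decomposition, $\varphi(M)-\varphi(\Gamma)\ll h+R$.
\end{prop}
\begin{proof}
On $C_e$ write $\alpha\in\HH$ as $a\,ds+b\,d\theta+dw_\alpha$, with $w_\alpha$ of mean zero on circles. At distance $d$ from the ends, the $k$-th Fourier coefficient of $w_\alpha$ is $O(e^{-|k|(d+1)}\|\alpha\|)$. So for an orthonormal basis $(\alpha_a)$ the density $\sum|\alpha_a|^2$, which is bounded and has total mass $2h$, gives mass $O(1)$ to each cell and cylinder. Therefore
\[
\sum_k|T_{\bar F_k}|^2\le\int\Theta\sum|\alpha_a|^2\ll R,\qquad
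\sum_k|T_{F_k-\bar F_k}|^2\ll\int\Big(\sum|\alpha_a|^2\Big)^2\ll h,
\]
the second bound by the inequalities of Poincar\'e and Bessel. So $V^\perp$ contributes $O(h+R)$ to (\ref{trace}).

For $y$ in an edge put $S_y(\alpha,\beta)=\oint_yw_\alpha\,dw_\beta$. Its trace norm is $O(e^{-2d})$. For $f\in V$ put $\hat T_f=T_f+\int f'(y)S_y\,dy$. Then
\[
\Big|\sum_n\big(q(\hat T_{f_n})-q(T_{f_n})\big)\Big|\le2\int|\tr(T^0_{u_y}S_y)|\,dy+\int|S_y|^2dy\ll h .
\]

We now compute $q(\hat T_f)$. The periods of $\beta\in\HH$ around the cylinders form a cycle $\pi(\beta)\in\mathcal C$. Let $\HH_1=\ker\pi$. A cycle $\xi$ defines a closed form, equal to $\xi\,ds$ on the cylinders and to zero on $\Sigma$. Its harmonic part is $\alpha_\xi=\xi\,ds-dU_\xi$, where $U_\xi=\sum_k(\xi,\bar F'_k)F_k$. We have $\int\alpha_\xi\wedge\beta=(\xi,\pi(\beta))$. So the $\alpha_\xi$ form the symplectic orthogonal $\HH_0\subset\HH_1$ of $\HH_1$. The quotient $\HH_1/\HH_0$ is the sum of the first cohomology groups of the surfaces obtained by capping the $\Sigma_v$. Integration by parts gives
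\begin{align*}
\hat T_f(\alpha_\xi,\beta)&=(f\xi+\bar U_\xi f',\pi(\beta))&&(\beta\in\HH),\\
\hat T_f(\alpha,\beta)&=\sum_vf(v)\Big(\int_{\Sigma_v}\alpha\wedge\beta-\oint_{\partial\Sigma_v}w_\alpha\,dw_\beta\Big)&&(\alpha,\beta\in\HH_1).
\end{align*}
The last bracket is the intersection pairing of the capped surface. So $\hat T_f$ preserves $\HH_0$ and $\HH_1$. It acts on $\HH_0$ as $P_f+Q_f$, where $Q_f\xi=Y(\bar U_\xi f')$, on $\HH/\HH_1$ as the transpose of this operator, and on the summands of $\HH_1/\HH_0$ as $f(v)$. Since $\int f\mu_\Gamma=0$, it follows that
\[
q(\hat T_f)=2\tr P_f^2+2\sum h_vf(v)^2+4\tr P_fQ_f+2\tr Q_f^2-\frac2h(\tr Q_f)^2 .
\]

Sum this over the $f_n$. The first two terms give $\varphi(\Gamma)$ by Lemma \ref{graph}. Let $(\xi_a)$ be an orthonormal basis of $\mathcal C$. As $\xi\mapsto U_\xi$ is a contraction, $\sum_a\bar U_{\xi_a}^2\le\Theta$. So the last two terms are bounded by a multiple of
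\[
\sum_n|Q_{f_n}|^2\le\sum_{a,b}\int\bar U_{\xi_a}^2\xi_b^2\le\int\Theta(x)Y(x,x)\,dx\le R .
\]
For the middle term note that $Y(\cdot,y)u_y=-(u_y^2/2)'$ away from $y$. Hence $\int Y(x,y)u_y(x)\xi(x)\,dx=\gamma'(y)\xi(y)/2$ for every cycle $\xi$. Also $\sum_a\xi_a\bar U_{\xi_a}=\Theta'/2$. Therefore
\[
\sum_n\tr P_{f_n}Q_{f_n}=\sum_a\iint\bar U_{\xi_a}(y)Y(x,y)u_y(x)\xi_a(x)\,dx\,dy=\frac14\int\gamma'\Theta' .
\]
This is $O(R)$, since $\gamma'$ is bounded and $\Theta\ge0$ is convex on edges.
\end{proof}

\begin{lem}\label{Rbound}
We have $R\ll h^2$. Suppose that $\Gamma$ is trivalent, that each $\Sigma_v$ has $O(1)$ cells and that $\ell_e\gg1/\varepsilon$. Then $R\ll h+\varepsilon\sum_vr(v,v_o)$, where $r$ is effective resistance and $\Sigma_{v_o}$ contains $o$.
\end{lem}
\begin{proof}
Let $\Sigma_v$ have $n_v$ cells. Apply Poincar\'e's inequality along a chain of cells. It shows that any two values of $\bar F$ on cells or boundary circles of $\Sigma_v$ differ by $O(\sqrt{n_v})$ times the norm of $dF$ on a small neighborhood of $\Sigma_v$.

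By convexity it suffices to bound $\Theta(x)$ for $x$ in a cell or boundary circle of some $\Sigma_v$. Let $j$ be the unit electric current from $v_o$ to $v$. For $F\in V^\perp$ we have $(j,\bar F')=0$. So $\Theta(x)$ is at most the squared norm of the functional
\[
F\mapsto\bar F(x)-\bar F(o)-(j,\bar F').
\]
The current $j$ is an average of simple paths. For each path, the functional is a sum of differences of the above kind, at distinct vertices. Hence $\Theta(x)\ll\sum n_v\ll h$. In the second case, grouping the terms by vertices gives $\Theta(x)\ll1+\sum j_e^2$. It remains to use $\sum\ell_ej_e^2=r(v,v_o)$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem C]
The annular cover of a geodesic of length $L<1$ is the cylinder $0<s<2\pi^2/L$ with metric $(L/2\pi)|d\zeta|/\sin(Ls/2\pi)$. By the collar theorem \cite[Chapter 4]{bu}, the parts $\pi\le s\le2\pi^2/L-\pi$ embed disjointly in $M$. Take $C_e=\{5<s<2\pi^2/L_e-5\}$. Outside these cylinders the injectivity radius is bounded below. So we get a bounded decomposition, whose graph $\Gamma$ is $\Gamma_M$ with each edge shortened by $10$.

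Lengthen each cylinder by $10$ to obtain a surface $M'$. It has bounded decompositions with graph $\Gamma_M$ and with graph $\Gamma$, according to whether the new parts are counted with the cylinders or with $\Sigma$. Three applications of Proposition \ref{compare} and Lemma \ref{Rbound} give $\varphi(M)-\varphi(\Gamma_M)\ll h^2$.

For a pants decomposition, let $v_o$ be a vertex of $\Gamma_M$ at which $\gamma$ is smallest. We have $r(v,v_o)\le2\gamma(v)+2\gamma(v_o)$ and $\int\gamma\,\delta_K=(2h-2)\int\gamma\mu_\Gamma-\int\gamma'^2$. So (\ref{phigraph}) gives
\[
\sum_vr(v,v_o)\le4\int\gamma\,\delta_K\le4\varphi(\Gamma_M)+\ell(\Gamma_M).
\]
Resistances in $\Gamma$ are no larger. Finally $h\ll\varepsilon\,\ell(\Gamma_M)$, and $\ell(\Gamma_M)\le39\,\varphi(\Gamma_M)$ by a theorem of Z. Cinkir \cite[Theorem 2.11]{ci}. So all three errors are $O(\varepsilon\,\varphi(\Gamma_M))$.
\end{proof}

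\section{Explicit formulas and optimality}\label{examples}

\begin{proof}[Proof of Theorem B]
(i) More generally, let $X$ be a chain of smooth curves $M_v$ of genera $h_v\ge1$, with canonical forms $\mu_v$. Choose a basis of differentials each supported on one component. Then
\[
\Phi_X=\sum_v\varphi(M_v)+\frac1h\sum_{v,w}h_vh_w\,\mathcal E_X(\mu_v-\mu_w).
\]
On the path from $v$ to $w$, let $p$ denote the exit point and $p'$ the entry point of a component. Up to constants, the potential of $\mu_v-\mu_w$ is $g(\cdot,p)$ on $M_v$, then $g(\cdot,p)-g(\cdot,p')$ on the intermediate components, and $-g(\cdot,p')$ on $M_w$. Matching the constants gives
\begin{equation}\label{chain}
\mathcal E_X(\mu_v-\mu_w)=-\sum\log|\tau_e|+2\sum g(p,p'),
\end{equation}
with sums over the nodes and the intermediate components of the path. This contains (i).

(ii) The asymptotic polynomials of $f$ at $b$ and at $a$ differ by $L$. So $\omega_0=\partial f/\sqrt{\pi L}$ completes $\omega_1,\dots,\omega_h$ to an orthonormal basis. Put $\mu_0=i\omega_0\wedge\bar\omega_0$, and let $\sigma_{mn}$ be the forms (\ref{defphi}) of $M$. Then
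\[
\Phi_X=2\sum_{m,n\ge1}\mathcal E_X(\sigma_{mn})+4\sum_{m\ge1}\mathcal E_X(i\omega_m\wedge\bar\omega_0)+\frac{2h}{h+1}\mathcal E_X(\mu_0-\mu).
\]
A continuous potential of $\sigma$ on $M$ is made admissible by adding a multiple of $f$. This lowers the energy by $|\int f\sigma|^2/L$. So the first term is $\varphi(M)-2I'/L$.

For $\sigma=i\omega_m\wedge\bar\omega_0=-i\,d(f\omega_m)/\sqrt{\pi L}$ we have $\int f\sigma=0$. Its energy is $1/L$ times the squared distance from $f\omega_m$ to the holomorphic differentials. So the second term is $4(hI-I')/L$.

The form $\mu_0-\mu$ has the admissible potential $-f^2/2L-\kappa$, where $\kappa=\frac12(g(\cdot,a)+g(\cdot,b))$. Write the mean of $\kappa$ over $\{f=y\}$, with respect to $*df/2\pi$, as $g(a,b)-|y|/2+n(y)$. Then $n$ decays at $\pm\infty$ and $n''=\delta_0-f_*\mu$, so $\int n=-I/2$. Hence
\begin{align*}
\mathcal E_X(\mu_0-\mu)&=\frac1L\int_{-L/2}^{L/2}\Big(\frac{|y|}2-\frac{y^2}{2L}-g(a,b)\Big)dy-\frac1L\int n+\frac I{2L}\\
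&=\frac L{12}-g(a,b)+\frac IL .
\end{align*}
Adding the three terms gives (ii).

(iii) On each component put $x=\log|z|$ and $y=\log|1-z|$. Along the three outgoing edges $(x,y)$ is asymptotic to $(-s,0)$, $(0,-s)$ and $(s,s)$. Let $u_m$ be the linear form in $x,y$ whose outgoing slopes are given by $\xi_m$. For $\omega_m=\partial u_m/\sqrt\pi$ we have
\[
2\pi i\,\omega_m\wedge\bar\omega_n=du_m\wedge*du_n+i\,[u_m,u_n]\,dx\wedge dy,
\]
where $[\,,]$ is the determinant in the basis $x,y$. Note that $\sum_{m,n}[u_m,u_n]^2=2W_v$.

The integral $\int_X$ is the integral of the polynomial parts over $\Gamma$, plus a finite part for each component. The finite part is the constant term in $R$ of the integral over $s<R$. By Stokes' theorem, $dP\wedge*du$ has finite part zero for every polynomial $P(x,y)$ and linear $u$. As also $\int dx\wedge dy=0$, the $\omega_m$ are orthonormal.

On a component, the potential of $\mathrm{Re}\,\sigma_{mn}$ is $-\frac12(u_mu_n-\frac{\delta_{mn}}h\sum u_k^2)$ plus an affine function of $x,y$. Its polynomial part is the potential of $\xi_m\xi_n\,ds-\delta_{mn}\mu_\Gamma$ on $\Gamma$. By Lemma \ref{graph} the polynomial parts contribute $\varphi(\Gamma)$. The affine function contributes no finite part. Indeed, the finite part of $u\,du'\wedge*du''$ is skew in $u,u'$ and symmetric in $u',u''$, hence zero.

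Let $B(u_1,u_2;u_3,u_4)$ be the finite part of $u_1u_2\,du_3\wedge*du_4/2\pi$, for arbitrary linear forms. Taking $P=u^3$ gives $B(u,u;u,u')=0$. In dimension two this forces $B(u,u;u',u')=b[u,u']^2$ for a constant $b$, and then $B(u,u';u,u')=-\frac b2[u,u']^2$. With $z=e^{x+i\theta}$ we have
\[
y=\max(x,0)-\sum_{k\ge1}k^{-1}e^{-k|x|}\cos k\theta ,
\]
so $b=B(y,y;x,x)=\zeta(3)/2$. The real parts therefore contribute $(\frac12+\frac1h)\zeta(3)W_v$ at $v$.

The form $dx\wedge dy/2\pi$ has the potential $\sum(1+k|x|)e^{-k|x|}\sin k\theta/2k^2$. It vanishes at $0,1,\infty$, so its extension by zero is admissible. Its energy is $\frac38\zeta(3)$. So the imaginary parts contribute $\frac32\zeta(3)W_v$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of optimality in Theorem A]
Take a chain with $k$ nodes, whose inner components are elliptic and whose end components have genus at least $h/4$. Fix charts. By (\ref{chain}), $\Phi_X$ is $\sum w_e\ell_e$, with $w_e\ge3h/8$, plus a term that varies smoothly when the nodes and charts are translated.

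For $a_e=\pm1/4$, plumb with the charts $z_e^\pm/(1-a_ez_e^\pm)$ and small parameters $t_e$. The gluing relation is equivalent to
\[
(z_e^++b_e)(z_e^-+b_e)=\frac{t_e}{(1-a_e^2t_e)^2},\qquad b_e=\frac{a_et_e}{1-a_e^2t_e}.
\]
So the same surface is also obtained by plumbing a curve with translated nodes. The main terms of the two presentations differ by
\[
\sum_e\mathrm{Re}\big((\kappa_ea_e-2w_ea_e^2)t_e\big)+o(|t|_1),
\]
where $\kappa_e$ does not depend on the signs. Choose each sign so that the coefficient of $t_e$ has modulus at least $w_e/8$, and choose $\arg t_e$ so that the product is positive. For small $t$, one of the two presentations then has error at least $h|t|_1/50$. Doubling the coordinates makes all charts map onto the unit disk, and only multiplies the parameters by $4$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem C]
Let $B$ have genus two and systole greater than $1$; the Bolza surface is an example. Let $\psi\colon B\to\rr/\zz$ be smooth and surjective on fundamental groups. Let $M$ be the cyclic cover of degree $n=h-1$ on which $\psi$ lifts to $\rr/n\zz$. Then $\Gamma_M$ is a point and $\varphi(\Gamma_M)=0$.

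For $x\in[\frac14,\frac34]$ the unitary flat bundle defined by $e^{2\pi ix\psi}$ is non-trivial. By Riemann-Roch, the $(1,0)$-forms $\omega$ on $B$ with $e^{2\pi ix\psi}\omega$ locally holomorphic form a line. As this dimension is constant, we can choose generators $\omega_x$ of norm one that depend continuously on $x$. The differentials $n^{-1/2}e^{2\pi ik\psi/n}\omega_{k/n}$, for $n/4\le k\le3n/4$, are holomorphic and orthonormal on $M$.

Put $f=e^{2\pi i\psi/n}$. For large $n$, continuity gives $|\int f\sigma_{k,k+1}|\ge1/2$ for at least $n/3$ values of $k$, while $\|df\|^2\ll1/n$. Each of these $\sigma_{k,k+1}$ therefore has energy $\gg n$. By (\ref{defphi}) we get $\varphi(M)\gg h^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}. Birkh\"auser, 1992.
\bibitem{ci} Z. Cinkir, \emph{Zhang's conjecture and the effective Bogomolov conjecture over function fields}. Invent. Math. 183 (2011), 517--562.
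\bibitem{dgp} E. D'Hoker, M. B. Green, B. Pioline, \emph{Higher genus modular graph functions, string invariants, and their exact asymptotics}. arXiv:1712.06135.
\bibitem{dj} R. de Jong, \emph{Asymptotic behavior of the Kawazumi-Zhang invariant for degenerating Riemann surfaces}. arXiv:1207.2353.
\bibitem{djs} R. de Jong, F. Shokrieh, \emph{Jumps in the height of the Ceresa cycle}. arXiv:2104.10060.
\bibitem{jkss} J. Jorgenson, J. Kramer, L. Smajlovi\'c, P. Spilioti, \emph{Arakelov invariants of modular curves in large genus}. arXiv:2612.22358.
\bibitem{kaw} N. Kawazumi, \emph{Johnson's homomorphisms and the Arakelov-Green function}. arXiv:0801.4218.
\bibitem{pi} B. Pioline, \emph{A Theta lift representation for the Kawazumi-Zhang and Faltings invariants of genus-two Riemann surfaces}. arXiv:1504.04182.
\bibitem{to} P. Topping, \emph{The optimal constant in Wente's $L^\infty$ estimate}. Comment. Math. Helv. 72 (1997), 316--328.
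\bibitem{wi1} R. Wilms, \emph{Degeneration of Riemann theta functions and of the Zhang-Kawazumi invariant with applications to a uniform Bogomolov conjecture}. arXiv:2101.04024.
\bibitem{wi2} R. Wilms, \emph{A uniform lower bound for the Zhang-Kawazumi invariant and applications to the Bogomolov conjecture}. arXiv:2609.35736.
\bibitem{yyz} J. Yu, X. Yuan, S. Zhou, \emph{Quantitativity on the number of rational points in the Mordell conjecture}. Preprint, 2026.
\bibitem{zha} S. Zhang, \emph{Admissible pairing on a curve}. Invent. Math. 112 (1993), 171--193.
\bibitem{zh} S. Zhang, \emph{Gross-Schoen cycles and dualising sheaves}. Invent. Math. 179 (2010), 1--73.
\end{thebibliography}

\end{document}
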